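\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\xh}{x_{\rm hyp}}
\newcommand{\xe}{x_{\rm ell}}
\newcommand{\xn}{x_{\rm nil}}
\newcommand{\Cm}{C^{\rm max}}
\newcommand{\WK}[1]{W^{\rm KMS}_{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
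\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dS}{dS}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Wedge domains of arbitrary one-parameter groups\\
in non-compactly causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=G/H$ be a reductive non-compactly causal symmetric space. For the flow of an Euler element, work of Neeb, \'Olafsson and Morinelli identifies the region where the flow is timelike with the region where it satisfies a geometric KMS condition. We remove the hypothesis on the generator. For every $x\in\g$ and every inverse temperature $\beta$, we show that both regions are geodesically convex, and we determine exactly when they are non-empty. We also find all cases in which they agree. For simple $\g$, they are non-empty and equal if and only if $x$ is conjugate to $\lambda h$, where $h$ is the causal Euler element and $0<\lambda\le\pi/\beta$. The proofs rest on a result that does not involve causality: the crown domain of every Riemannian symmetric space of non-compact type is geodesically convex.
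\end{abstract}

\tableofcontents

\section{Introduction}

In Algebraic Quantum Field Theory, the Bisognano--Wichmann property ties the modular group of a local algebra to a one-parameter group of spacetime symmetries. This suggests two ways to attach a region to such a group. One may ask where its orbits are timelike, or where they extend holomorphically to a strip, as in the KMS condition. We compare these two regions for all one-parameter groups acting on a reductive non-compactly causal (ncc) symmetric space.

Let $(\g,\tau,C)$ be a reductive ncc symmetric Lie algebra, $\g=\fh\oplus\fq$, and let $M=G/H$ be the associated space, normalized as in Subsection~\ref{subsec:setting}. The cone $C$ determines a maximal invariant cone $\Cm\supseteq C$ and a causal Euler element $h\in\fq$. The space $M$ lies in the boundary of the crown domain $\Xi\subseteq M_\C$ of $G/K$, which is the tube domain of $\Cm$. For $x\in\g$ and $\beta>0$ we consider the following sets.
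\begin{itemize}
\item The \emph{positivity domain}
\[ W_C^+(x):=\{gH\in M:\Ad(g)^{-1}x\in\fh+C^\circ\}. \]
For $C=\Cm$ we write $W^+(x)$.
\item The \emph{KMS domain} at inverse temperature $\beta$, which need not be open,
\[ \WK\beta(x):=\{m\in M:\exp(itx).m\in\Xi\ \text{ for } 0<t<\beta\}. \]
\item The \emph{wedge domain of polar type}
\[ W(h):=G^h_e.\Exp(\Omega_{\fq_\fk}),\qquad
\Omega_{\fq_\fk}:=\{v\in\fq\cap\fk:\rho(\ad v)<\pi/2\}. \]
\end{itemize}

Neeb and \'Olafsson \cite[Thms.~6.5, 7.1]{NO23} treat Euler elements $x\in\fh$ with $e^{\pi i\ad x}C=-C$. They show that one connected component of the positivity domain equals the KMS domain for $\beta=\pi$, and they describe it in polar coordinates. Morinelli, Neeb and \'Olafsson \cite{MNO24} drop the requirement that the flow has a fixed point. For simple $\g$ they prove
\begin{equation}\label{eq:known}
W^+(h)=\WK\pi(h)=W(h),
\end{equation}
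and they show that the conjugates of $h$ are the only Euler elements with a non-empty positivity domain. Further reductive spaces are studied in \cite{Ne26}, and \cite{Ne25} surveys the subject. These results all concern Euler elements.

Our main result describes the domains of an arbitrary element $x=\xh+\xe+\xn$, written in its real Jordan decomposition. We state it here for simple $\g$; the reductive versions are proved in the text. Let $\fa\ni h$ be maximal abelian in $\fq\cap\fp$, let $\Sigma_j$ be the set of restricted roots with $\alpha(h)=j$, and put
\[ \fc:=\{y\in\fa:\alpha(y)>0\text{ for all }\alpha\in\Sigma_1\}=(\Cm)^\circ\cap\fa. \]
Convexity refers to the geodesics of the symmetric space $M_\C$ (Definition~\ref{def:convex}).

\begin{thm}\label{thm:main}
Let $\g$ be simple, $x\in\g$ and $\beta>0$.
\begin{itemize}
\item[\rm(a)] The sets $\Xi$, $W_C^+(x)$ and $\WK\beta(x)$ are convex, hence empty or contractible. Moreover, $W^+(x)=\bigcup_{b>0}\WK b(x)$.
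\item[\rm(b)] $W_C^+(x)\ne\emptyset$ if and only if $\xh\in\Ad(G)C^\circ$. If $\xh\in\fc$, then $W^+(x)\subseteq W(h)$, with equality if and only if $x$ is a positive multiple of $h$.
\item[\rm(c)] Let $\xh\in\fc$. Then $\WK\beta(x)\neq\emptyset$ if and only if
\[ \beta\,\alpha(\xh)\le\frac\pi2\big(1+\alpha(h)\big)\quad\text{for all }\alpha\in\Sigma_0\cup\Sigma_1, \]
and $[\xn,\g^\alpha]=\{0\}$ whenever equality holds.
\item[\rm(d)] $W^+(x)=\WK\beta(x)\ne\emptyset$ if and only if $x$ is conjugate to $\lambda h$ with $0<\lambda\le\pi/\beta$. In every other case $\WK\beta(x)$ is empty or not open.
\end{itemize}
\end{thm}

Part (d) contains \eqref{eq:known}, of which we obtain a new proof, and it gives the exact range of validity of that identity. It is a geometric counterpart of the Euler Element Theorem of Morinelli and Neeb \cite{MN24}, whose hypotheses concern unitary representations. Part (a) strengthens the known connectedness results even for Euler elements, and it holds for every cone and every reductive $\g$.

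Two of our statements have antecedents in matrix analysis. For symmetric matrices $S$ of a fixed signature, ordered by positive semidefiniteness, the positivity domain is given by $xS+Sx^\top>0$. The criterion in (b) then becomes the inertia theorem of Lyapunov and Ostrowski--Schneider \cite{OS62}. For the general linear groups, the convexity of $\Xi$ corresponds to the fact that geometric means of accretive matrices are accretive (\cite{Dr15,RMF17}). For general groups, $\Xi$ is known to be Stein (see \cite{BHH03,GK02,KS05}), but we know of no earlier statement of its geodesic convexity.

Section~\ref{sec:2} fixes the setting and introduces short geodesics. In Section~\ref{sec:3} we prove that the crown is convex, by applying the Complex Convexity Theorem of Gindikin and Kr\"otz to the real Lie group $G_\C$.

Section~\ref{sec:4} deals with positivity domains. A Phragm\'en--Lindel\"of argument gives their convexity (Theorem~\ref{thm:convex}). Midpoints of geodesics then yield the criterion for non-emptiness (Theorem~\ref{thm:inertia}) and a polar decomposition (Proposition~\ref{prop:polar}).

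Part (c) is proved in Section~\ref{sec:5} (Theorem~\ref{thm:threshold}). Section~\ref{sec:6} contains the equality cases in (b) and (d) (Proposition~\ref{prop:full} and Theorem~\ref{thm:rigid}). Some remaining questions are listed in Section~\ref{sec:7}, and an appendix illustrates the results on de Sitter space.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\rho(A)$ and $\rho_i(A)$ are the maxima of $|\lambda|$ and $|\Im\lambda|$ over the eigenvalues $\lambda$ of $A$.
\item $\g_\lambda(y)=\ker(\ad y-\lambda)$. An element $y$ is \emph{hyperbolic} if $\ad y$ is diagonalizable over $\R$. It is an \emph{Euler element} if, in addition, its eigenvalues lie in $\{-1,0,1\}$. We then put $\tau_y=e^{\pi i\ad y}$.
\item $G^y_e$ is the identity component of the centralizer $G^y$, and $\kappa$ is the Killing form.
\item $p_\fq\colon\g\to\fq$ is the projection along $\fh$, and $\Exp(v)=\exp(v)H_\C$ for $v\in\fq_\C$.
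\end{itemize}

\section{Causal symmetric spaces and short geodesics}\label{sec:2}

This section collects the structure theory that we need, for which we refer to \cite{HO97,KN96,NO23}. We then define the notion of convexity used in the paper.

\subsection{Assumptions on Lie algebras and groups}\label{subsec:setting}

Let $\g$ be a reductive real Lie algebra with an involution $\tau$ and eigenspaces $\fh=\g^\tau$, $\fq=\g^{-\tau}$. Let $C\subseteq\fq$ be a pointed generating closed convex $\Inn_\g(\fh)$-invariant cone whose interior consists of hyperbolic elements. We assume that $\fh$ contains no non-zero ideal of $\g$.

Then $\fz(\g)\subseteq\fq$. Each simple ideal is non-compact and $\tau$-invariant, and it is either Riemannian or irreducible ncc. There is a $\tau$-invariant Cartan decomposition $\g=\fk\oplus\fp$, with involution $\theta$ and $\fz(\g)\subseteq\fp$, such that
\[ \tau=\theta\tau_h,\qquad h=h_1+\dots+h_r\in\fq\cap\fp. \]
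Here the $h_j$ are the causal Euler elements of the non-Riemannian simple ideals (\cite[\S\S2.3, 4.1]{NO23}). We write $\fq_\fp=\fq\cap\fp$, and similarly for the other intersections, so that $\g_0(h)=\fh_\fk\oplus\fq_\fp$. A maximal abelian subspace $\fa\subseteq\fq_\fp$ contains $h$ and is maximal abelian in $\fp$. Its root system is $\Sigma=\Sigma_{-1}\cup\Sigma_0\cup\Sigma_1$, with Weyl group $\cW$. Put $\g^c=\fh+i\fq$, and let $\sigma$ be the conjugation of $\g_\C$ with respect to $\g$. We use the following facts.
\begin{itemize}
\item[(C1)] Every hyperbolic element of $\fq$ is $\Inn_\g(\fh)$-conjugate to an element of $\fa$. The set $\Inn_\g(\fh)\fc$ is the interior of a closed convex cone $\Cm\supseteq C$, and it meets $\fa$ in $\fc$ (\cite[\S3]{NO23}).
\item[(C2)] For compact $D\subseteq\fc$, the closure of $\Inn_\g(\fh)D$ lies in $(\Cm)^\circ$ (\cite[\S4.3]{NO23}, applied to each non-Riemannian simple ideal).
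\item[(C3)] $C=\widehat C\cap\fq$ for a $\sigma$-invariant, $\Inn(\g^c)$-invariant, pointed generating closed convex cone $\widehat C\subseteq i\g^c$ with hyperbolic interior (\cite[Thm.~X.7]{KN96}, \cite[\S\S2.4, 3.4]{NO23}).
\item[(C4)] $\kappa(\alpha^\vee,\Cm)\subseteq[0,\infty)$ for $\alpha\in\Sigma_1$. Indeed, these coroots lie in the minimal cone, which is dual to $\Cm$ (\cite[\S2]{MNO24}).
\end{itemize}
We also allow $C=\Cm$ when this cone is not pointed. In that case $\widehat C$ is the corresponding maximal cone in $i\g^c$.

Let $G_\C$ be the simply connected group with Lie algebra $\g_\C$. The fixed point groups $G$, $H_\C$, $K_\C$ and $G^c$ of $\sigma$, $\tau$, $\theta$ and $\sigma\tau$ are connected (\cite[Thm.~IV.3.4]{Lo69}). We put
\[ K=G\cap K_\C,\qquad H=G\cap H_\C=G\cap G^c,\qquad M=G/H\subseteq M_\C=G_\C/H_\C. \]
By (C3), $H$ preserves $C$. Since $H=K^h\exp(\fh_\fp)$, this is the maximal choice of $H$ used in \cite[\S6.3]{NO23} and \cite{MNO24}. For coverings of $M$, see Remark~\ref{rem:cover}. The point $o:=\Exp(\frac{\pi i}2h)$ has stabilizer $K_\C$, and the \emph{crown domain} is
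\[ \Xi:=G\exp(i\Omega).o,\qquad \Omega:=\{y\in\fa:\alpha(y)<\pi/2\text{ for all }\alpha\in\Sigma\}. \]
By \cite[Thm.~5.4]{NO23} it is the tube domain of $\Cm$. The sets $M$, $\Xi$, $W(h)$, $W^+(x)$ and $\WK\beta(x)$ are direct products over the center and the simple ideals of $\g$.

\subsection{Jordan components}

Each $x\in\g$ is a sum $\xh+\xe+\xn$ of commuting hyperbolic, elliptic and nilpotent elements. We make this decomposition unique by including the central component in $\xh$.

\begin{lem}\label{lem:jordan}
Let $x\in\g$, and let $\fl$ be the centralizer of $\xh$.
\begin{itemize}
\item[\rm(a)] $x$ is a limit of semisimple elements with hyperbolic component $\xh$.
\item[\rm(b)] Suppose that $\xh\in\fc$. Then $x\in\fl\subseteq\g_0(h)$. After conjugation by an element of $L:=\langle\exp\fl\rangle\subseteq G^h_e$, we have $\xe\in\fh$. Further, $x$ is $L$-conjugate to $\xh+\xe+\eps\xn$ for every $\eps>0$.
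\end{itemize}
\end{lem}

\begin{proof}
If $\xn\ne0$, choose an $\mathfrak{sl}_2$-triple $(\xn,Y,F)$ in the reductive centralizer of $\xh+\xe$. For $\eps>0$ the element $\xn-\eps F$ is elliptic, so the elements $x-\eps F$ prove (a). Conjugation by $\exp(\R Y)$ rescales $\xn$.

If $\xh\in\fc$, then no root in $\Sigma_{\pm1}$ vanishes on $\xh$, so $\fl\subseteq\g_0(h)$. The compact group $\overline{\exp(\R\xe)}$ is conjugate in $L$ to a subgroup of $L\cap K$, and $\fl\cap\fk\subseteq\fh$.
\end{proof}

\subsection{Short geodesics and convex sets}

Part (a) of the next lemma is classical (cf.\ \cite{LT65}).

\begin{lem}\label{lem:exp}
\begin{itemize}
\item[\rm(a)] The exponential function maps $\cU:=\{v\in\g_\C:\rho_i(\ad v)<2\pi\}$ diffeomorphically onto an open subset of $G_\C$.
\item[\rm(b)] If $\rho_i(\ad v_n)\le c<2\pi$ and $\exp v_n$ converges in $G_\C$, then $v_n$ converges.
\end{itemize}
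\end{lem}

\begin{proof}
We may assume that $\g$ is semisimple.

(a) The map $\exp$ is regular on $\cU$. If $v,w\in\cU$ have the same image, then $[v,w]=0$ and $\exp(v-w)=e$ by \cite[Lemma~9.2.31]{HN12}. As $G_\C$ is simply connected, $v-w=2\pi iq$ with $q$ in the coroot lattice of a Cartan subalgebra, and $|\alpha(q)|<2$ for all roots. If $q\ne0$, write $q=\alpha_1^\vee+\dots+\alpha_k^\vee$ with $k$ minimal. Minimality forces $\alpha_1(\alpha_j^\vee)\ge0$ for all $j$. Hence $\alpha_1(q)\ge2$, a contradiction.

(b) Let $g=\lim\exp v_n$. The semisimple part of $v_n$ is conjugate to an element $t_n$ of a fixed Cartan subalgebra. For each root $\alpha$, both $e^{\pm\alpha(t_n)}$ and $\Im\alpha(t_n)$ are bounded. So a subsequence of $(t_n)$ converges to some $t\in\cU$. Characters separate semisimple conjugacy classes, so the semisimple part of $g$ is conjugate to $\exp t$. Thus $g$ is conjugate to $\exp(t)\exp(w)$, where $w$ is nilpotent and $e^{\ad t}w=w$. Since $t\in\cU$, this gives $[t,w]=0$. Therefore $g\in\exp\cU$, and (a) applies.
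\end{proof}

\begin{defn}\label{def:convex}
A geodesic starting at $p=gH_\C$ is a curve $[0,1]\to M_\C$, $s\mapsto\exp(sv).p$, with $v\in\Ad(g)\fq_\C$. We call the geodesic and the vector $v$ \emph{short} if $\rho_i(\ad v)<\pi$. A subset of $M_\C$ is \emph{convex} if any two of its points are joined by a short geodesic contained in it.
\end{defn}

The quadratic representation $Q(gH_\C)=g\tau(g)^{-1}$ satisfies $Q(\Exp v)=\exp(2v)$. Lemma~\ref{lem:exp} therefore has the following consequences, for every $p\in M_\C$.
\begin{itemize}
\item[(S1)] The map $v\mapsto\exp(v).p$ is a diffeomorphism from the short vectors at $p$ onto an open set. In particular, two points are joined by at most one short geodesic.
\item[(S2)] If $v_n$ are short vectors at $p$ with $\rho_i(\ad v_n)\le c<\pi$, and $\exp(v_n).p$ converges, then $v_n$ converges.
\end{itemize}
By uniqueness, a short geodesic with endpoints in $M$ is fixed by $\sigma$, so $M$ is convex. Intersections and $G_\C$-translates of convex sets are convex. A non-empty convex set is star-shaped in normal coordinates at each of its points, hence contractible.

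\begin{lem}\label{lem:fix}
Let $W\subseteq M$ be non-empty, open and convex. Let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ be finite $2$-groups of diffeomorphisms of $M$ that preserve $W$ and map short geodesics to short geodesics. Then these groups have a common fixed point in $W$.
\end{lem}

\begin{proof}
Each such group $\Gamma$ has a fixed point in $W$, by induction on its order. Indeed, if $m\in W$ is fixed by a subgroup of index $2$, then $\Gamma m$ has at most two points, and $\Gamma$ fixes the midpoint of the short geodesic between them. The fixed point set $W^\Gamma$ is a closed submanifold of $W$. It is convex by (S1), hence connected. A decreasing sequence of non-empty closed connected submanifolds becomes stationary.
\end{proof}

\section{Convexity of the crown domain}\label{sec:3}

In this section we identify $M_\C$ with $G_\C/K_\C$ by means of the base point $o$. Only the involution $\theta$ is used, so the results hold for every reductive $\g$ without compact simple ideals.

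\subsection{The complex Iwasawa projection}

Let $G=NAK$ be an Iwasawa decomposition with $A=\exp\fa$, and put $P(g.o):=g\theta(g)^{-1}$ for $g\in G_\C$. The holomorphic map
\[ N_\C\times(\fa+2i\Omega)\to M_\C,\qquad (n,a)\mapsto n\exp(a).o \]
is injective. In fact, $n\exp(2a)\theta(n)^{-1}$ determines $n$ and $\exp(2a)$, and $2a\in\cU$. The map is therefore biholomorphic onto an open set, on which we define $\cA(n\exp(a).o):=a$. We have $\cA(n\exp(a).z)=a+\cA(z)$ for $n\in N$ and $a\in\fa$.

We need four known results. Let $\Omega_\fp=\{y\in\fp:\rho(\ad y)<\pi/2\}$.
\begin{itemize}
\item[(X1)] $\Xi$ is a domain, and $G\times_K\Omega_\fp\to\Xi$, $[g,y]\mapsto g\exp(iy).o$, is a diffeomorphism (\cite[Prop.~4]{AG90}). Hence
\[ u\colon\Xi\to[0,\pi/2),\qquad u(g\exp(iy).o):=\rho(\ad y), \]
is a continuous $G$-invariant function.
\item[(X2)] For $c<\pi/2$, the set $\{u\le c\}$ is closed in $M_\C$ (\cite[Lemma~2.3]{KS05}).
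\item[(X3)] $\Xi$ is a connected component of $\bigcap_{g\in G}gN_\C A_\C.o$ (\cite{Ba03,Hu02,Ma03}).
\item[(X4)] $G\exp(iy).o\subseteq N_\C\exp(\fa+i\conv(\cW y)).o$ for $y\in\Omega$ (\cite[Thm.~A]{GK02}).
\end{itemize}
By (X4), the function $\cA$ is defined on $\Xi$, and
\begin{equation}\label{eq:umax}
u(z)=\max\{\Im\alpha(\cA(k.z)):k\in K,\ \alpha\in\Sigma\cup\{0\}\}.
\end{equation}
In particular, $u$ is plurisubharmonic.

\begin{lem}\label{lem:orbit}
Let $x\in\g$ and $z\in M_\C$. Let $I$ be a bounded open interval with $\exp(itx).z\in\Xi$ for $t\in I$.
\begin{itemize}
\item[\rm(a)] The function $t\mapsto u(\exp(itx).z)$ is convex on $I$.
\item[\rm(b)] If it is bounded by $c>0$, then $|\Re\lambda|\le 2c/|I|$ for all eigenvalues $\lambda$ of $\ad x$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $\zeta\mapsto u(\exp(\zeta x).z)$ is subharmonic on $\R+iI$ and depends only on $\Im\zeta$.

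(b) We may assume that $I=(-b,b)$, so that $z\in\Xi$. For $k\in K$ and $\alpha\in\Sigma$, the function $f(\zeta)=\alpha(\cA(k\exp(\zeta x).z))$ is holomorphic on $\R+iI$ and satisfies $|\Im f|\le c$. The Schwarz--Pick Lemma gives $|f'|\le c/b$ on $\R$. The function $g\mapsto\cA(g.z)-\cA(g.o)$ on $G$ is left $NA$-invariant, hence bounded. Consequently,
\[ |\alpha(\cA(k\exp(sx).o))|\le c|s|/b+\text{const}\qquad(s\in\R). \]
Let $\alpha$ be the highest root of a simple ideal, and let $E\in\g^\alpha$. For a $K$-invariant norm we have $\|\Ad(g)^{-1}E\|=e^{-\alpha(\cA(g.o))}\|E\|$. Thus
\[ \|e^{-s\ad x}\Ad(k)^{-1}E\|=O(e^{c|s|/b}). \]
The set $\Ad(K)\g^\alpha=\Ad(G)\g^\alpha$ spans the ideal, so (b) follows.
\end{proof}

\subsection{Geodesics in the crown}

\begin{thm}[Convexity of the crown]\label{thm:crown}
The domain $\Xi$ is convex. Every geodesic contained in $\Xi$ is short, and $u$ is a convex function along it.
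\end{thm}

\begin{proof}
The center contributes the flat direct factor $\fz(\g)_\C$ to $\Xi$, so we assume that $\g$ is semisimple.

\smallskip\noindent{\bf Step 1:} We embed $\Xi$ into the crown of the real Lie group $G_\C$. This group has the Cartan involution $\bar\theta=\sigma\theta$. The map $g\mapsto(g,\bar\theta g)$ embeds it as a real form into $G_\C\times G_\C$, and $\bar\theta$ extends to the flip. The complexified symmetric space is identified with $G_\C$ by $(g_1,g_2)\mapsto g_1g_2^{-1}$. The real group then acts by $g*w=gw\bar\theta(g)^{-1}$, and its crown is
\[ \widehat\Xi=\{g*\exp(2iy):g\in G_\C,\ \bar\theta y=-y,\ \rho(\ad y)<\pi/2\}. \]
The function from (X1) is $\widehat u(g*\exp(2iy))=\rho(\ad y)$. For $g\in G$ and $y\in\Omega_\fp$ we have $P(g\exp(iy).o)=g*\exp(2iy)$. Hence $P(\Xi)\subseteq\widehat\Xi$ and $\widehat u\circ P=u$.

\smallskip\noindent{\bf Step 2:} Let $\gamma(s)=\exp(sv).z$, $0\le s\le1$, be a geodesic in $\Xi$. Here $z=g.o$ and $v\in\Ad(g)\fp_\C$, so $P(\gamma(s))=\exp(2sv)P(z)$. Regard $X=-iv$ as an element of the real Lie algebra $\g_\C$. Its complexified flow is $w\mapsto\exp(\zeta X)w\exp(-\zeta\bar\theta X)$. At time $\zeta=is$ it maps $P(z)$ to
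\[ \exp(sv)P(z)\exp(s\bar\theta v)=\exp(-sv)*P(\gamma(s)). \]
This point lies in $\widehat\Xi$, and $\widehat u$ takes the value $u(\gamma(s))$ there. We apply Lemma~\ref{lem:orbit} to $\widehat\Xi$, $X$ and $I=(0,1)$. It shows that $u\circ\gamma$ is convex and that
\begin{equation}\label{eq:short}
\rho_i(\ad v)\le2\max\{u(\gamma(0)),u(\gamma(1))\}<\pi.
\end{equation}

\smallskip\noindent{\bf Step 3:} Fix $z\in\Xi$, and let $D$ be the set of endpoints of geodesics in $\Xi$ that start at $z$. It contains $z$, and it is open by \eqref{eq:short} and (S1). Suppose that the endpoints $z_n=\exp(v_n).z$ of such geodesics converge in $\Xi$. Choose $c<\pi/2$ with $u(z)\le c$ and $u(z_n)\le c$ for all $n$. By \eqref{eq:short} and (S2), the sequence $v_n$ converges. By Step~2 the geodesics lie in $\{u\le c\}$, and by (X2) so does their limit. Thus $D$ is also closed in the connected set $\Xi$, and $D=\Xi$.
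\end{proof}

\section{The positivity domain $W_C^+(x)$}\label{sec:4}

We now transfer convexity from $\Xi$ to the space $M$ in its boundary. Fixed point arguments then determine when $W_C^+(x)$ is non-empty and where it is located.

\subsection{The crown near $M$}

\begin{lem}\label{lem:local}
Let $w\in\fq$ with $\rho(\ad w)<\pi/2$. Then $\Exp(iw)\in\Xi$ if and only if $w\in(\Cm)^\circ$.
\end{lem}

\begin{proof}
The map $R(z)=Q(z)\sigma(Q(z))^{-1}$ satisfies $R(g.\Exp(iw))=g\exp(4iw)g^{-1}$ for all $g\in G$ and $w\in\fq$. If $\Exp(iw)$ lies in $\Xi\subseteq G.\Exp(i\fa)$, then $e^{4i\ad w}$ is therefore diagonalizable with eigenvalues of modulus one. So either condition in the lemma implies that $w$ is hyperbolic, and by (C1) we may assume that $w\in\fa$.

Now $\Exp(iw)=\exp(iy).o$ with $y=w-\frac\pi2h\in2\Omega$, and $\cA(\Exp(iw))=iy$. By (X4), this point lies in $\Xi$ if and only if $y\in\Omega$. Since $\rho(\ad w)<\pi/2$, this is equivalent to $w\in\fc$.
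\end{proof}

If $\exp(itx).m\in\Xi$ for $0<t\le b$, then Lemma~\ref{lem:orbit}(a) and $u<\pi/2$ give
\begin{equation}\label{eq:chord}
u(\exp(itx).m)\le\frac\pi2-\frac tb\Big(\frac\pi2-u(\exp(ibx).m)\Big)\qquad(0<t\le b).
\end{equation}

\begin{prop}\label{prop:hopf}
Let $x\in\g$.
\begin{itemize}
\item[\rm(a)] Every point of $W^+(x)$ has a neighborhood contained in $\WK\eps(x)$ for some $\eps>0$.
\item[\rm(b)] $\WK\beta(x)\subseteq W^+(x)$ for every $\beta>0$.
\end{itemize}
\end{prop}

\begin{proof}
The map $\fq\times\fq\to M_\C$, $(a,w)\mapsto\exp(a).\Exp(iw)$, is a local diffeomorphism at $0$. Hence there is a smooth $\fq$-valued function $w$ on a neighborhood of $\{0\}\times\g$ in $\R\times\g$ with
\begin{equation}\label{eq:coord}
\exp(ity)H_\C\in\exp(\fq).\Exp\big(it\,w(t,y)\big),\qquad w(0,y)=p_\fq(y).
\end{equation}
By Lemma~\ref{lem:local}, for small $t>0$ and locally uniformly in $g\in G$,
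\[ \exp(itx).gH\in\Xi\iff w(t,\Ad(g)^{-1}x)\in(\Cm)^\circ. \]
This proves (a).

For (b), it suffices to treat the base point, so let $eH\in\WK\beta(x)$. For small $t>0$, the element $w(t,x)$ is $\Inn_\g(\fh)$-conjugate to some $a_t\in\fc$. These elements have the same central component and the same $\ad$-spectrum, so $a_t$ stays bounded as $t\to0$. By \eqref{eq:chord} there is a $c>0$ with
\[ \frac\pi2-t\alpha(a_t)\le u(\exp(itx)H_\C)\le\frac\pi2-ct\qquad(\alpha\in\Sigma_1). \]
Thus $\alpha(a_t)\ge c$, and the $a_t$ lie in a compact subset of $\fc$. Now (C2) yields $p_\fq(x)\in(\Cm)^\circ$.
\end{proof}

\subsection{Convexity}

\begin{lem}\label{lem:PL}
A short geodesic with both endpoints in $W_C^+(x)$ is contained in $W^+_C(x)$.
\end{lem}

\begin{proof}
After a translation, the geodesic is $s\mapsto\Exp(sv)$ with $v\in\fq$. The closed convex cone $\cT=\g^c+\widehat C\subseteq\g_\C$ is $\Ad(G^c)$-invariant and satisfies $\cT\cap\g=\fh+C$. Put $F(\zeta)=e^{-\zeta\ad v}x$. We have $F(0),F(1)\in\cT$ and $iv\in\g^c$, so $F$ maps the lines $\Re\zeta=0$ and $\Re\zeta=1$ into $\cT$.

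Let $\ell$ be a real linear functional with $\ell(\cT)\subseteq[0,\infty)$. On the strip $0\le\Re\zeta\le1$, the harmonic function $\ell\circ F$ is $O(e^{a|\Im\zeta|})$ for some $a<\pi$, because $v$ is short. It is non-negative on the boundary, hence on the strip by the Phragm\'en--Lindel\"of principle. This shows that $e^{-s\ad v}x\in\fh+C$ for $0\le s\le1$.

The hypothesis, and hence this conclusion, holds for all elements near $x$. Therefore $e^{-s\ad v}x\in\fh+C^\circ$.
\end{proof}

\begin{thm}[Convexity of wedge domains]\label{thm:convex}
For all $x\in\g$ and $\beta>0$, the sets $W_C^+(x)$ and $\WK\beta(x)$ are convex, and $W^+(x)=\bigcup_{b>0}\WK b(x)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:crown}, the set $\WK\beta(x)=M\cap\bigcap_{0<t<\beta}\exp(-itx).\Xi$ is an intersection of convex sets. By Proposition~\ref{prop:hopf}, $W^+(x)$ is the union of these nested sets, so it is convex. Any two points of $W_C^+(x)\subseteq W^+(x)$ are thus joined by a short geodesic, and Lemma~\ref{lem:PL} applies.
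\end{proof}

\begin{rem}\label{rem:cover}
On a connected covering of $M$, the positivity domain is the inverse image of $W_C^+(x)$. If non-empty, $W_C^+(x)$ is contractible. So the inverse image has exactly one component for each sheet, and each component is mapped diffeomorphically onto $W_C^+(x)$.
\end{rem}

\subsection{An inertia theorem}

The next proof uses the embedding into a space of complex type from \cite[\S3.4]{NO23}.

\begin{thm}[Inertia Theorem]\label{thm:inertia}
$W_C^+(x)\neq\emptyset$ if and only if $\xh\in\Ad(G)C^\circ$.
\end{thm}

\begin{proof}
Suppose that $\xh\in\Ad(G)C^\circ$. By (C1) we may assume that $\xh\in C^\circ\cap\fa\subseteq\fc$. Then Lemma~\ref{lem:jordan}(b) provides a conjugate of $x$ in $\fh+C^\circ$.

Conversely, let $m_0\in W_C^+(x)$. This is an open condition on $x$, so by Lemma~\ref{lem:jordan}(a) we may assume that $\xn=0$. The triple $(\fz(\g)\oplus[\g,\g]_\C,\sigma\tau,\widehat C)$ satisfies our standing assumptions, and the associated space is $\widehat M=G_\C/G^c\supseteq M$. By Theorem~\ref{thm:convex}, the positivity domain $\widehat W$ of $x$ in $\widehat M$ is open and convex. Since $\widehat C$ is $\sigma$-invariant, so is $\widehat W$, and $\widehat C^\circ\cap\fq=C^\circ$. In particular, $\widehat W\cap M=W_C^+(x)$.

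Let $\xh'$ be the component of $\xh$ in $[\g,\g]$. The closure $T$ of $\exp(i\R\xh'+\R\xe)$ is a compact torus. It is $\sigma$-invariant, and it preserves $\widehat W$ because it centralizes $x$. Apply Lemma~\ref{lem:fix} to the groups
\[ \Gamma_k=\{t\in T:t^{2^k}=e\}\rtimes\{1,\sigma\}. \]
We obtain a point $m\in\widehat W$ fixed by $\sigma$ and, by density, by $T$. The short geodesic from $m_0$ to $m$ is fixed by $\sigma$, so it lies in $M$.

After conjugating $x$, we may thus assume that $m=eH$. Then $T\subseteq G^c$, so $i\xh$ and $\xe$ lie in $\g^c$. This means that $\xh\in\fq$ and $\xe\in\fh$. Hence $\xh=p_\fq(x)\in C^\circ$.
\end{proof}

Whenever one of our domains is non-empty, we may therefore assume, after conjugation, that $\xh\in\fc$.

\subsection{The polar decomposition}

For $x=h$, the following decomposition is due to \cite{MNO24}.

\begin{prop}\label{prop:polar}
Let $\xh\in\fc$, and let $W$ be $W_C^+(x)$ or $\WK\beta(x)$. Every $m\in W$ can be written as $m=g.\Exp(v)$, with $g\in G^h_e$ and $v\in\Omega_{\fq_\fk}$, in such a way that $g.\Exp(sv)\in W$ for $|s|\le1$. In particular, $W\subseteq W(h)$.
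\end{prop}

\begin{proof}
By Lemma~\ref{lem:jordan}(b) we may assume that $eH\in W^+(x)$. The automorphism $\tau_h\in\Ad(G^c)$ preserves $\g$, $\fq$ and $\widehat C$, and it fixes $\fa$ pointwise and fixes $x$. The induced involution $gH_\C\mapsto\tau_h(g)H_\C$ therefore preserves $M$, $\Xi$, the cone field and $W$. Its eigenspaces in $\fq$ for the eigenvalues $1$ and $-1$ are $\fq_\fp$ and $\fq_\fk$.

The short geodesic from $\tau_h(m)$ to $m$ lies in $W$ and is reversed by $\tau_h$. Its midpoint $m'$ is fixed, and so is the short geodesic from $eH$ to $m'$ in $W^+(x)$. Hence $m'=gH$ with $g\in\exp(\fq_\fp)\subseteq G^h_e$. Parametrized by $[-1,1]$, the first geodesic is $s\mapsto g.\Exp(sv)$, where $\tau_h v=-v$ and $2v$ is short. Thus $v\in\Omega_{\fq_\fk}$.
\end{proof}

\section{The KMS domain $\WK\beta(x)$}\label{sec:5}

In this section we show that the KMS condition can be tested at a single imaginary time. We then find the exact range of $\beta$ for which it can be satisfied.

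\subsection{Wick rotations}

For $b>0$, the set $V_b(x):=M\cap\exp(-ibx).\Xi$ is open in $M$. It is convex by Theorem~\ref{thm:crown}.

\begin{prop}\label{prop:wick}
If $\WK\beta(x)\neq\emptyset$ and $0<b<\beta$, then
\[ \WK\beta(x)\subseteq V_b(x)\subseteq\WK b(x). \]
\end{prop}

\begin{proof}
The set $D=V_b(x)\cap\WK b(x)$ contains $\WK\beta(x)$, so it is non-empty. It is open, by Proposition~\ref{prop:hopf} and the compactness of the intervals $[\eps,b]$. It is closed in $V_b(x)$, by \eqref{eq:chord} and (X2). Since $V_b(x)$ is connected, $D=V_b(x)$.
\end{proof}

This leads to a short proof of the identity \eqref{eq:known}.

\begin{cor}[cf.\ \cite{NO23,MNO24}]\label{cor:euler}
$W(h)=V_{\pi/2}(h)=\WK\pi(h)=W^+(h)$.
\end{cor}

\begin{proof}
Let $m=g.\Exp(v)$ with $g\in G^h_e$ and $v\in\Omega_{\fq_\fk}$. Then $e^{\frac{\pi i}2\ad h}v=i[h,v]$, so $[h,v]\in\Omega_\fp$, and
\[ z:=\exp(\tfrac{\pi i}2h).m=g\exp(i[h,v]).o\in\Xi. \]
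Since $eH\in\WK\pi(h)$, Propositions~\ref{prop:wick}, \ref{prop:hopf} and \ref{prop:polar} give
\[ W(h)\subseteq V_{\pi/2}(h)\subseteq\WK{\pi/2}(h)\subseteq W^+(h)\subseteq W(h). \]
The involution $a.o\mapsto\sigma\tau_h(a).o$, $a\in G_\C$, preserves $\Xi$ and fixes $z$. It maps $\exp(ith).z$ to $\exp(-ith).z$. Hence $m\in\WK{\pi/2}(h)$ implies $m\in\WK\pi(h)$.
\end{proof}

\subsection{The range of inverse temperatures}

For $\alpha\in\Sigma$ put $c_\alpha:=\frac\pi2(1+\alpha(h))$. The definition of $\Xi$ shows that
\begin{equation}\label{eq:calpha}
\Exp(iy)\in\Xi\quad\text{if } y\in\fa\text{ and }\alpha(y)<c_\alpha\text{ for all }\alpha\in\Sigma.
\end{equation}

\begin{lem}\label{lem:bound}
Let $y\in\g_0(h)$ with $eH\in\WK\beta(y)$. For $j=0,1$, the eigenvalues of $\ad p_\fq(y)$ on $\g_j(h)$ are at most $\frac{\pi(1+j)}{2\beta}$.
\end{lem}

\begin{proof}
Conjugating by $K^h_e\subseteq H$, we may assume that $p_\fq(y)\in\fa$. For $\alpha\in\Sigma_j$ consider
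\[ f(\zeta)=\alpha\big(\cA(\exp(\zeta y)H_\C)+\tfrac{\pi i}2h\big). \]
For real $\zeta$, the Iwasawa decomposition of $G^h_e$ gives $\exp(\zeta y)H_\C\in NA\exp(-\frac{\pi i}2h).o$. So $f$ is holomorphic on a neighborhood of $\{0\le\Im\zeta<\beta\}$ and real on $\R$. Moreover, $f'(0)=\alpha(p_\fq(y))$.

By (X4), $\Im f$ is bounded on the strip and at most $c_\alpha$. The maximum principle gives $\Im f(\zeta)\le c_\alpha\Im\zeta/\beta$, and hence $f'(0)\le c_\alpha/\beta$.
\end{proof}

\begin{thm}[Existence of KMS points]\label{thm:threshold}
Let $\xh\in\fc$. Then $\WK\beta(x)\ne\emptyset$ if and only if every $\alpha\in\Sigma_0\cup\Sigma_1$ satisfies
\begin{itemize}
\item[\rm(i)] $\beta\alpha(\xh)\le c_\alpha$, and
\item[\rm(ii)] $[\xn,\g^\alpha]=\{0\}$ if $\beta\alpha(\xh)=c_\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $\WK\beta(x)\ne\emptyset$. By Proposition~\ref{prop:polar}, some $y\in\Ad(G^h_e)x$ satisfies $eH\in\WK\beta(y)$. For the scalar product defined by $\theta$, the symmetric part of $\ad y$ is $\ad p_\fq(y)$. Lemma~\ref{lem:bound} therefore gives
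\[ \big\|e^{s\ad y}|_{\g_j(h)}\big\|\le e^{s\pi(1+j)/(2\beta)}\qquad(s\ge0,\ j=0,1). \]
Up to a constant factor, the same bound holds for $x$. The group $e^{\R\ad\xe}$ is bounded, so for $E\in\g^\alpha$ we obtain
\[ e^{s\alpha(\xh)}\|e^{s\ad\xn}E\|=O(e^{sc_\alpha/\beta})\qquad(s\to\infty). \]
As $e^{s\ad\xn}E$ is a polynomial in $s$, this implies (i) and (ii).

Conversely, assume (i) and (ii). Call $\alpha\in\Sigma_0\cup\Sigma_1$ \emph{critical} if equality holds in (i). The sum of the critical root spaces is a sum of joint eigenspaces of $h$ and $\xh$. It is thus a module for the centralizer $\fl$ of $\xh$. In particular, (ii) is invariant under conjugation by $L$, and we may assume that $\xe\in\fh$.

Let $\fl'$ be the ideal of $\fl$ generated by $\xn$. It is semisimple or zero, it is $\theta$-invariant, and $\tau=\theta$ on it. By (ii) it annihilates the critical root spaces, so the critical roots vanish on $\fa\cap\fl'$.

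Put $x_\eps=\xh+\xe+\eps\xn$. We use the local coordinates \eqref{eq:coord} for the symmetric subalgebra $\fl'$, and then conjugate into $\fa\cap\fl'$ by $\langle\exp(\fl'\cap\fk)\rangle\subseteq H$. Since $\fl'$ commutes with $\xh$, this gives, for small $\eps$ and $0<t<\beta$,
\[ \exp(itx_\eps)H_\C=\exp(it\xh)\exp(it\eps\xn)H_\C\in G.\Exp\big(it(\xh+\eps w_{t\eps})\big), \]
where the elements $w_{t\eps}\in\fa\cap\fl'$ are uniformly bounded.

If $\eps$ is small enough, then $t\alpha(\xh+\eps w_{t\eps})<c_\alpha$ for all $0<t<\beta$ and all roots $\alpha$. For $\alpha\in\Sigma_{-1}$ this follows from $\alpha(\xh)<0=c_\alpha$. For a critical root it follows from $\alpha(w_{t\eps})=0$, and for the remaining roots from the strict inequality in (i). By \eqref{eq:calpha} we have $eH\in\WK\beta(x_\eps)$, and $x_\eps$ is conjugate to $x$.
\end{proof}

\begin{rem}
In terms of the function $s_\fa(y)=\max\{|\alpha(y)|,2|\alpha'(y)|:\alpha\in\Sigma_1,\alpha'\in\Sigma_0\}$ from \cite[\S3.5]{NO23}, condition (i) reads $\beta\le\pi/s_\fa(\xh)$. The elliptic component plays no role, and the nilpotent component only decides whether the endpoint is attained.
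\end{rem}

\section{The connection between the wedge domains}\label{sec:6}

We now determine when positivity and KMS domains agree. We show that a KMS domain is closed in $W(h)$, so that it can only be open by being empty or all of $W(h)$. We then identify the flows that are timelike on all of $W(h)$.

\subsection{KMS domains are relatively closed}

\begin{prop}\label{prop:closed}
If $\xh\in\fc$, then $\WK\beta(x)$ is a relatively closed subset of $W(h)$.
\end{prop}

\begin{proof}
Let $\cB$ be the set of $G$-conjugates of $\fa+\fn$. It is a $K$-orbit in a Grassmannian, hence compact. For $\fb\in\cB$, the exterior product of the holomorphic vector fields of a basis of $\fb$ is a section $\delta_\fb$ of the line bundle $\Lambda^{\rm top}TM_\C$. Let $Z(\fb)$ be its zero set. For $\fb=\Ad(g)(\fa+\fn)$, the complement of $Z(\fb)$ is connected and is the union of the open orbits of $gN_\C A_\C g^{-1}$. So it equals $gN_\C A_\C.o$. By (X3), no $Z(\fb)$ meets $\Xi$, and every point of $\partial\Xi$ lies in some $Z(\fb)$.

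Let $m_n\in\WK\beta(x)$ converge to $m\in W(h)$, and suppose that $m\notin\WK\beta(x)$. Then there are $t_0\in(0,\beta)$ and $\fb\in\cB$ with $\exp(it_0x).m\in Z(\fb)$. The maps $\zeta\mapsto\delta_\fb(\exp(\zeta x).m_n)$ have no zeros near $it_0$. By Hurwitz's Theorem, $\delta_\fb(\exp(\zeta x).m)$ vanishes near $it_0$, and hence for all $\zeta\in\C$. In particular,
\[ m\in Z(e^{s\ad x}\fb)\qquad\text{for all } s\in\R. \]

Let $\fb'\in\cB$ be a limit point of $e^{s\ad x}\fb$ for $s\to\infty$. Then $m\in Z(\fb')$. In the Pl\"ucker representation, $\exp(\pm s(\xe+\xn))$ grows at most polynomially. So the limit line lies in a single eigenspace of $\xh$, which means that $\xh$ normalizes $\fb'$.

The normalizer of $\fa+\fn$ is the minimal parabolic subalgebra $\fz_\fk(\fa)+\fa+\fn$, whose hyperbolic elements are $N$-conjugate to elements of $\fa$. Hence $\xh\in\fa'\subseteq\fb'$ for a conjugate $\fa'$ of $\fa$. By Lemma~\ref{lem:jordan}(b), $\fa'$ commutes with $h$. As $\fa'$ is a maximal abelian hyperbolic subspace, $h\in\fa'\subseteq\fb'$.

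It follows that $Z(\fb')$ is invariant under $\exp(\C h)$, so it contains $\exp(\frac{\pi i}2h).m$. But this point lies in $\Xi$ by Corollary~\ref{cor:euler}, a contradiction.
\end{proof}

\subsection{Flows that are timelike on $W(h)$}

\begin{prop}\label{prop:full}
Let $\g$ be simple and non-Riemannian. If $x\in\g_0(h)$ and $W(h)\subseteq W^+(x)$, then $x=\lambda h$ for some $\lambda>0$.
\end{prop}

\begin{proof}
Let $\alpha$ be the highest root of a positive system containing $\Sigma_1$. Then $\alpha(h)=1$, and $|\alpha'(\alpha^\vee)|\le1$ for all roots $\alpha'\ne\pm\alpha$. Choose $E\in\g^\alpha$ such that $F:=-\theta E=\tau E$ satisfies $[E,F]=\alpha^\vee$. Put
\[ g=\exp\big(\tfrac\pi4(F-E)\big),\qquad \tau'=\Ad(g)\tau\Ad(g)^{-1}=\Ad(g^2)\tau. \]
Here $g^2$ is the Weyl element of the $\mathfrak{sl}_2$-triple $(E,\alpha^\vee,F)$, so
\[ \tau'E=-E,\qquad\tau'F=-F,\qquad\tau'h=\alpha^\vee-h. \]

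\smallskip\noindent{\bf Step 1:} We show that $w:=[x,E]$ satisfies $\tau'w=-w$. Since $F-E\in\fq_\fk$ and $\rho(\ad(F-E))=2$, the point $gH$ lies in the closure of $W(h)$. Hence $x\in\Ad(g)(\fh+\Cm)$.

We have $E+F\in\fh$. By (C4), the dual cone $C^\star\subseteq\fq$ of $\Cm$ therefore contains
\[ e^{-t\ad(E+F)}\alpha^\vee=\cosh(2t)\alpha^\vee+\sinh(2t)(E-F) \]
for all $t$, and thus also $\alpha^\vee+E-F=\Ad(g)^{-1}(2E)$. So $E\in\Ad(g)C^\star$.

For $y\in\g^{\tau'}=\Ad(g)\fh$, the function $t\mapsto\kappa(e^{t\ad y}E,x)$ is consequently non-negative. It vanishes at $t=0$, because $E\in\g_1(h)$ and $x\in\g_0(h)$. Its derivative at $0$ then vanishes too. Thus $w$ is orthogonal to $\g^{\tau'}$, as claimed.

\smallskip\noindent{\bf Step 2:} We show that $w\in\R E$. Applying $\tau'$ to $[h,w]=w$ gives $[\alpha^\vee,w]=2w$, so $w\in\g^\alpha$. Write $w=\lambda E+w_0$ with $\kappa(w_0,F)=0$. Then $\tau'w_0=-w_0$, so $\tau'$ fixes $k:=[F,w_0]$.

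On the other hand, $k$ centralizes $\fa$ and is orthogonal to it, so $k\in\fz_\fk(\fa)\subseteq\fh$. If $w_0\ne0$, then $w_0$ is the highest weight vector of a three-dimensional $\mathfrak{sl}_2$-module, whose zero weight space is spanned by $k$. The Weyl element acts there by $-1$. This gives $\tau'k=-k\ne0$, a contradiction.

\smallskip\noindent{\bf Step 3:} The hypothesis on $x$ is invariant under $\Ad(G^h_e)$. So every element of the connected set $\Ad(G^h_e)E$ is an eigenvector of $\ad x$, necessarily for the same eigenvalue $\lambda$. This set spans the irreducible $\g_0(h)$-module $\g_1(h)$. Thus $x-\lambda h$ annihilates $\g_1(h)$, and by duality $\g_{-1}(h)$. These subspaces generate $\g$, so $x=\lambda h$. Finally, $eH\in W^+(x)$ gives $\lambda>0$.
\end{proof}

\subsection{The characterization of Euler elements}

\begin{thm}[Rigidity Theorem]\label{thm:rigid}
For $x\in\g$ and $\beta>0$, the following are equivalent:
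\begin{itemize}
\item[\rm(a)] $\WK\beta(x)=W^+(x)\neq\emptyset$.
\item[\rm(b)] $\WK\beta(x)=\WK b(x)\ne\emptyset$ for some $0<b<\beta$.
\item[\rm(c)] $\WK\beta(x)$ is non-empty and open.
\item[\rm(d)] $x=\Ad(g)\big(z+\sum_{j=1}^r\lambda_jh_j\big)$ with $g\in G$, $z\in\fz(\g)$ and $0<\lambda_j\le\pi/\beta$.
\end{itemize}
In this case $\WK\beta(x)=W^+(x)=g.W(h)$. In particular, for any cone $C$, the identity $W^+_C(x)=\WK\beta(x)\ne\emptyset$ implies {\rm(d)}.
\end{thm}

\begin{proof}
Proposition~\ref{prop:hopf}(b) shows that (a) implies (b). Proposition~\ref{prop:wick} shows that (b) implies (c).

(c) $\Rightarrow$ (d): By Proposition~\ref{prop:hopf}(b) and Theorem~\ref{thm:inertia}, we may assume that $\xh\in\fc$. The set $W(h)$ is connected, so Proposition~\ref{prop:closed} yields
\[ W(h)=\WK\beta(x)\subseteq W^+(x). \]
By Proposition~\ref{prop:full}, the components of $x$ in the non-Riemannian simple ideals are $\lambda_jh_j$ with $\lambda_j>0$. By Theorem~\ref{thm:threshold}, $\lambda_j\le\pi/\beta$.

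Let $x_\fs$ be the component of $x$ in a Riemannian simple ideal $\fs\subseteq\g_0(h)$. Lemma~\ref{lem:bound} applies to every $y\in\Ad(G^h_e)x$, so the adjoint orbit of $x_\fs$ has a bounded projection to $\fp$. As $\kappa(y,y)$ is constant on this orbit, the orbit itself is bounded. The elements with bounded orbits form a proper ideal of the non-compact simple Lie algebra $\fs$. Hence $x_\fs=0$.

(d) $\Rightarrow$ (a): For $0<\lambda\le\pi/\beta$ we have
\[ \WK\pi(h)\subseteq\WK{\lambda\beta}(h)=\WK\beta(\lambda h)\subseteq W^+(\lambda h)=W^+(h). \]
By Corollary~\ref{cor:euler}, all these sets equal $W(h)$. We apply this to each simple factor. On the central factor, both domains are the whole space.
\end{proof}

For the other flows, $W(h)$ can still be recovered from any one timelike orbit. Let $\g$ be simple and non-Riemannian, and let $\le$ be the causal order of $\Cm$. The \emph{observer domain} of a causal curve is the union of the order intervals with endpoints on it. It is shown in \cite{MNO24} that the observer domain of $\gamma(t)=\Exp(th)$ is $W(h)$.

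\begin{cor}
Let $\g$ be simple and non-Riemannian, and let $\xh\in\fc$. For every $m\in W^+(x)$, the observer domain of $t\mapsto\exp(tx).m$ is $W(h)$. The set $W^+(x)$ is order convex if and only if $x$ is a positive multiple of $h$.
\end{cor}

\begin{proof}
The orbit lies in the order convex set $W(h)$, and so does its observer domain. Choose $s$ with $\gamma(-s)\le m\le\gamma(s)$, and choose $\eps>0$ with $m\in W^+(x-\eps h)$. The orbit of $x-\eps h$ through $m$ is causal, and $[x,h]=0$. For $t\ge0$ we therefore have
\[ \exp(tx).m\ge\exp(\eps th).m\ge\gamma(\eps t-s). \]
Likewise $\exp(-tx).m\le\gamma(s-\eps t)$. So the observer domain of the orbit contains that of $\gamma$. The last assertion now follows from Proposition~\ref{prop:full}.
\end{proof}

\section{Perspectives and open problems}\label{sec:7}

We mention two directions that our results do not cover.

\begin{prob}
Lemma~\ref{lem:PL} only requires that $C$ extends to an invariant cone in $i\g^c$. The existence of short geodesics, however, was derived from the crown. Are the components of $W_C^+(x)$ also convex in non-reductive ncc symmetric spaces?
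\end{prob}

\begin{prob}
As in \cite{MNO24}, our KMS domains refer to the crown. A smaller cone $C$ has its own tube domain inside $\Xi$. For the Euler elements considered in \cite{NO23}, it leads to the same KMS domain. What happens for general $x$?
\end{prob}

\appendix
\section{Rotating observers in de Sitter space}

Let $M=\dS^d=\{p\in\R^{1,d}:p_0^2-p_1^2-\dots-p_d^2=-1\}$ with $d\ge3$. The crown consists of the points of $M_\C$ whose imaginary part lies in the open future light cone (\cite[App.~D]{NO23}). Let $x=h+\omega k$ with $\omega>0$, where
\[ hp=(p_1,p_0,0,\dots,0),\qquad kp=(0,0,-p_3,p_2,0,\dots,0). \]
Then
\[ W^+(x)=\{p\in M:p_1>|p_0|,\ p_1^2-p_0^2>\omega^2(p_2^2+p_3^2)\}. \]
We have $\Im(e^{itx}p)=\sin(t)\,hp+\sinh(\omega t)\,kp$, and $\sinh(\omega t)/\sin t$ is strictly increasing on $(0,\pi)$. For $0<\beta\le\pi$ this gives
\[ \WK\beta(x)=\{p\in M:p_1>|p_0|,\ \sin^2(\beta)(p_1^2-p_0^2)\ge\sinh^2(\omega\beta)(p_2^2+p_3^2)\}. \]
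These sets are relatively closed in $W(h)=\{p\in M:p_1>|p_0|\}$, and they exhaust $W^+(x)$ as $\beta\to0$. At $\beta=\pi$ only the axis $p_2=p_3=0$ remains, and for $\beta>\pi$ the KMS domain is empty.

\end{document}
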